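\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Cylindrically bounded submanifolds\\ and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Al\'{\i}as, Bessa and Dajczer proved that a submanifold with small mean curvature inside a cylinder $B(r)\times\R^\ell$ of $N^{n-\ell}\times\R^\ell$ is neither proper nor stochastically complete. We give a short proof of their theorem that uses no maximum principle at infinity. Both conclusions come from the same fact: a function with positive Laplacian has no local maximum.
\end{abstract}

\section{Introduction}

Calabi \cite{Ca} asked whether a complete minimal hypersurface of $\R^n$ can be bounded, and whether a non-flat one can have a bounded projection onto a subspace of codimension two. In $\R^3$ both things happen, by the examples of Nadirashvili \cite{Na} and of Jorge and Xavier \cite{JX}. Neither immersion is \emph{proper}, that is, in each case some compact set has non-compact preimage.

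Al\'{\i}as, Bessa and Dajczer \cite{ABD} found an obstruction to properness in all dimensions: a sharp lower bound for the supremum of the mean curvature of a proper submanifold contained in a cylinder. They obtained the same bound when the submanifold $M$ is \emph{stochastically complete}, which means that its heat kernel satisfies $\int_Mp(x,x',t)\,dx'=1$ for all $x\in M$ and $t>0$.

The proof in \cite{ABD} depends on two theorems of Pigola, Rigoli and Setti. For proper immersions it verifies their criterion \cite{PRS2} for the Omori--Yau maximum principle, as does the extension to warped products in \cite{AD}. For stochastically complete ones it uses the equivalence between that property and the weak maximum principle \cite{PRS1}. The shortest version of this scheme that we know was written for horocylinders by Bessa, de Lira, Pigola and Setti \cite{BLPS}. It applies \cite{PRS1} to a differential inequality, and then reaches the proper case through a further theorem, on the stochastic completeness of proper submanifolds with bounded mean curvature. For non-positive radial curvature, Bessa, Markvorsen and Pessoa \cite{BMP} proved a stronger form of the stochastic statement without the weak maximum principle. They transplant a model exit time function to $M$ and control it by a convexity lemma.

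The proof below needs none of these intermediate results. When the mean curvature is small, $M$ carries a bounded function $f$ with $\Delta f>1$ at \emph{every} point. Hence $f+v$ has no local maximum whenever $\Delta v\geq-1$, and each half of the theorem follows by writing down a suitable $v$. There are no maximizing sequences, growth conditions or polar frames, and the proper case involves no heat equation.

The individual devices are not new. Up to normalization, $f$ and the lower bound for its Laplacian come from the proof of the stochastic statement in \cite{ABD}, where the bound is used along a sequence; a trace estimate without polar frames appears in \cite{BLPS}. Forcing a maximum by subtracting a small proper function goes back at least to Omori \cite{Om}, and is used directly for sectional curvature estimates in \cite{BLP,BLPS}. Related Euclidean barriers are due to Hildebrandt \cite{Hi} and Dierkes \cite{Di}. Our second choice of $v$ is a truncated mean exit time, in the spirit of the comparisons in \cite{Ma,BM,BMP}. What we add is the reduction of the whole theorem to one elementary test.

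\section{The results}

For $b\in\R$, let $S$ be the solution of
$$
S''+bS=0,\qquad S(0)=0,\quad S'(0)=1,
$$
and put $C_b=S'/S$. Thus $C_b(t)$ is $\sqrt b\cot(\sqrt b\,t)$, $1/t$ or $\sqrt{-b}\coth(\sqrt{-b}\,t)$ according as $b>0$, $b=0$ or $b<0$. We read $\pi/(2\sqrt b)$ as $+\infty$ when $b\leq0$. If $0<r<\pi/(2\sqrt b)$, then $S'>0$ on $[0,r]$, and $C_b$ is positive and decreasing on $(0,r]$.

Manifolds are connected and have no boundary. The mean curvature vector $H$ is the trace of the second fundamental form divided by the dimension.

\begin{theorem}[Al\'{\i}as--Bessa--Dajczer]\label{main}
Let $B_N(r)$ be the closed geodesic ball with center $o$ and radius $0<r<\min\{\mathrm{inj}_N(o),\pi/(2\sqrt b)\}$ in a Riemannian manifold $N^{n-\ell}$. Assume that in this ball the radial sectional curvatures along the geodesics from $o$ are at most $b$. Let $\varphi\colon M^m\to N^{n-\ell}\times\R^\ell$, $m\geq\ell+1$, be an isometric immersion with
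$$
\varphi(M)\subset B_N(r)\times\R^\ell .
$$
\begin{enumerate}
\item[(a)] If $\varphi$ is proper, then $\displaystyle\sup_M|H|\geq\frac{m-\ell}{m}\,C_b(r)$.
\item[(b)] If $\displaystyle\sup_M|H|<\frac{m-\ell}{m}\,C_b(r)$, then $M$ is stochastically incomplete.
\end{enumerate}
\end{theorem}

The statement in \cite{ABD} also asks that $M$ be complete and that $\varphi(M)$ meet $\{o\}\times\R^\ell$. We shall use neither condition. The application to Calabi's question, also from \cite{ABD}, reads as follows.

\begin{corollary}\label{cor}
No hypersurface of $\R^n$ that lies in $B_{\R^2}(r)\times\R^{n-2}$ and satisfies $\sup|H|<1/((n-1)r)$ is properly immersed.
\end{corollary}

The boundary of the cylinder shows that the constant is optimal.

\section{The proofs}

If $g$ is smooth near $\varphi(M)$ and $e_1,\dots,e_m$ is an orthonormal basis of $T_xM$, then the Gauss formula gives, at $x$,
\begin{equation}\label{lap}
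\Delta(g\circ\varphi)=\sum_{i=1}^m\Hess g(e_i,e_i)+m\langle\grad g,H\rangle .
\end{equation}
Apart from this identity we use two textbook facts.

\medskip
\noindent\emph{Hessian comparison.} Let $\rho=\mathrm{dist}_N(o,\cdot)$. On $B_N(r)\setminus\{o\}$, the vector $\grad\rho$ lies in the kernel of $\Hess\rho$, and
\begin{equation}\label{hess}
\Hess\rho(X,X)\geq C_b(\rho)|X|^2\qquad\text{for }X\perp\grad\rho .
\end{equation}
We recall the standard argument. Extend $X\neq0$ along its radial geodesic to the normal Jacobi field $J$ with $J(0)=0$. It has no other zero, since $r<\mathrm{inj}_N(o)$. By the Jacobi equation and the Cauchy--Schwarz inequality, $j=|J|$ satisfies $j''+bj\geq0$. So $j'S-jS'$, which tends to $0$ at $0$, is non-decreasing, and $\Hess\rho(X,X)=jj'\geq C_b(\rho)j^2$.

\medskip
\noindent\emph{The construction of the heat kernel} (\cite{Do}, \cite[Chapters VII and VIII]{Ch}). On a non-compact manifold $M$, the heat kernel $p$ is the increasing limit of the Dirichlet heat kernels $p_\Omega\geq0$, as $\Omega$ runs through an exhaustion by relatively compact domains with smooth boundary. For $\chi\in C_c^\infty(\Omega)$, the function
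\begin{equation}\label{heat}
u(x,t)=\int_\Omega p_\Omega(x,x',t)\chi(x')\,dx'
\end{equation}
extends smoothly to $\overline\Omega\times[0,\infty)$ and solves $\partial_tu=\Delta u$, with $u(\cdot,0)=\chi$ and $u=0$ on $\partial\Omega$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $h=\sup_M|H|<(m-\ell)C_b(r)/m$. We must show that $\varphi$ is not proper and that $M$ is not stochastically complete.

Let $F=\int_0^\rho S(t)\,dt$. Since $S$ is odd and analytic, $F$ is a smooth function of $\rho^2$, and so it is smooth near $B_N(r)$. By (\ref{hess}) and the monotonicity of $C_b$,
\begin{gather*}
\Hess F=S'(\rho)\,d\rho\otimes d\rho+S(\rho)\Hess\rho\geq S'(\rho)\langle\,,\rangle_N,\\
|\grad F|=S(\rho)\leq S'(\rho)/C_b(r).
\end{gather*}
Both bounds extend to $o$ by continuity. Regard $F$ as a function on the cylinder; its Hessian there is still non-negative. The projection $T_xM\to\R^\ell$ has a kernel of dimension at least $m-\ell$, so in (\ref{lap}) we may take $e_1,\dots,e_{m-\ell}$ tangent to $N$. Discarding the other Hessian terms, we get
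$$
\Delta(F\circ\varphi)\geq S'(\rho)\Big(m-\ell-\frac{mh}{C_b(r)}\Big).
$$
The second factor is a positive constant, and $\min_{[0,r]}S'>0$. Hence a positive multiple $f$ of $F\circ\varphi$ satisfies
$$
0\leq f\leq A\quad\text{and}\quad\Delta f>1\quad\text{on }M
$$
for some constant $A$. By the second derivative test, for a smooth function $v$ on any open subset of $M$,
\begin{equation}\label{test}
\Delta v\geq-1\quad\Longrightarrow\quad f+v\text{ has no local maximum}.
\end{equation}

\smallskip
\noindent(a) For $(z,y)\in N\times\R^\ell$ let $\sigma(z,y)=\sqrt{1+|y|^2}$, and take
$$
v=-\frac{\sigma\circ\varphi}{m(1+h)}.
$$
Since $|\grad\sigma|\leq1$ and $\Hess\sigma\leq\langle\,,\rangle$, formula (\ref{lap}) gives $\Delta v\geq-1$. If $\varphi$ were proper, the sublevel sets of $\sigma\circ\varphi$ would be compact, because $B_N(r)$ is compact. As $f$ is bounded, $f+v$ would then attain a maximum on $M$, contrary to (\ref{test}). So $\varphi$ is not proper. In particular, $M$ is not compact.

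\smallskip
\noindent(b) Let $u$ be given by (\ref{heat}) with $0\leq\chi\leq1$, fix $T>A$, and take
$$
v=\int_0^Tu(\cdot,t)\,dt .
$$
Then $\Delta v=u(\cdot,T)-\chi\geq-1$ in $\Omega$. By (\ref{test}), the maximum of $f+v$ over $\overline\Omega$ is attained on $\partial\Omega$, where $v=0$. Thus $v\leq f+v\leq A$. Let $\chi$ increase to $1$ on $\Omega$, and then let $\Omega$ exhaust $M$. Monotone convergence yields
$$
\int_0^T\!\!\int_Mp(x,x',t)\,dx'\,dt\leq A<T\qquad\text{for every }x\in M.
$$
Therefore the inner integral is not identically $1$, and $M$ is stochastically incomplete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply part (a) with $N=\R^2$, $b=0$, $\ell=n-2$ and $m=n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} L. J. Al\'{\i}as, G. P. Bessa and M. Dajczer, \emph{The mean curvature of cylindrically bounded submanifolds.} Math. Ann. \textbf{345} (2009), 367--376.

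\bibitem{AD} L. J. Al\'{\i}as and M. Dajczer, \emph{A mean curvature estimate for cylindrically bounded submanifolds.} Pacific J. Math. \textbf{254} (2011), 1--9.

\bibitem{BLP} G. P. Bessa, B. P. Lima and L. F. Pessoa, \emph{Curvature estimates for properly immersed $\phi_h$-bounded submanifolds.} arXiv:1211.5910.

\bibitem{BLPS} G. P. Bessa, J. H. de Lira, S. Pigola and A. G. Setti, \emph{Curvature estimates for submanifolds immersed into horoballs and horocylinders.} arXiv:1308.5926.

\bibitem{BMP} G. P. Bessa, S. Markvorsen and L. F. Pessoa, \emph{Mean exit times from submanifolds with bounded mean curvature.} arXiv:2307.09716.

\bibitem{BM} G. P. Bessa and J. F. Montenegro, \emph{Mean time exit and isoperimetric inequalities for minimal submanifolds of $N\times\R$.} arXiv:0709.1331.

\bibitem{Ca} E. Calabi, \emph{Problems in differential geometry.} Proc. United States--Japan Seminar in Differential Geometry (Kyoto, 1965), Nippon Hyoronsha, Tokyo, 1966, p.~170.

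\bibitem{Ch} I. Chavel, \emph{Eigenvalues in Riemannian Geometry.} Academic Press, 1984.

\bibitem{Di} U. Dierkes, \emph{Maximum principles and nonexistence results for minimal submanifolds.} Manuscripta Math. \textbf{69} (1990), 203--218.

\bibitem{Do} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on open manifolds.} Indiana Univ. Math. J. \textbf{32} (1983), 703--716.

\bibitem{Hi} S. Hildebrandt, \emph{Maximum principles for minimal surfaces and for surfaces of continuous mean curvature.} Math. Z. \textbf{128} (1972), 253--269.

\bibitem{JX} L. Jorge and F. Xavier, \emph{A complete minimal surface in $\R^3$ between two parallel planes.} Ann. of Math. \textbf{112} (1980), 203--206.

\bibitem{Ma} S. Markvorsen, \emph{On the mean exit time from a minimal submanifold.} J. Differential Geom. \textbf{29} (1989), 1--8.

\bibitem{Na} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces.} Invent. Math. \textbf{126} (1996), 457--465.

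\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds.} J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{PRS1} S. Pigola, M. Rigoli and A. G. Setti, \emph{A remark on the maximum principle and stochastic completeness.} Proc. Amer. Math. Soc. \textbf{131} (2003), 1283--1288.

\bibitem{PRS2} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications.} Mem. Amer. Math. Soc. \textbf{174} (2005), no.~822.

\end{thebibliography}
\end{document}
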